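\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\HH}{H\!H}
\newcommand{\mult}{\mathsf m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
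\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\title{On the BV structure of the Hochschild cohomology of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the description by Benson, Kessar and Linckelmann of the BV
operator $\Delta$ from finite group algebras to arbitrary blocks. The
Hochschild cohomology of a block, together with $\Delta$, is a sum of
universal summands of the cohomology of subgroups of a defect group,
with multiplicities obtained by counting Brauer characters. Given
Alperin's weight conjecture, it depends only on the fusion system and
the K\"ulshammer--Puig classes. We also show that the BV algebra of a
block is defined over $\bF_p$, and that for suitable symmetrising forms
it is preserved by $p$-permutation equivalences and by isotypies
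between blocks with abelian defect groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $R$ a commutative ring. The standard
symmetrising form on $RG$ gives rise to the Batalin--Vilkovisky (BV)
operator $\Delta$ on $\HH^*(RG)$. It has degree $-1$, and its failure
to be a derivation is the Gerstenhaber bracket. Benson, Kessar and
Linckelmann \cite[Theorem~1.1]{BKL} proved that
\begin{equation}\label{eq:BKL}
(\HH^*(RG),\Delta)\cong\bigoplus_g\,(H^*(C_G(g),R),\Delta_g),
\end{equation}
with one summand for each conjugacy class. Here, for $z$ central in a
finite group $C$, the operator $\Delta_z$ is the second component of
the map
\[ H^n(C,R)\to H^n(\bZ\times C,R)=H^n(C,R)\oplus H^{n-1}(C,R) \]
induced by $(i,x)\mapsto z^ix$. Their theorem also says that $\Delta_z$
is natural in the pair $(C,z)$, commutes with transfer from subgroups
containing $z$, is additive in $z$, and is evaluation at $z$ on
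$H^1(C,R)=\Hom(C,R)$.

The Hochschild cohomology of a block is in general not a sum of terms
of~\eqref{eq:BKL}, because multiplication by the block idempotent mixes
them. Our purpose is to give a description which is valid for every
block, every prime and every degree.

Throughout, $\cO$ is a complete discrete valuation ring with
algebraically closed residue field $k$ of characteristic $p$. Its field
of fractions $K$ has characteristic zero and is large enough for the
groups whose blocks we consider, and $R$ is any commutative
$\cO$-algebra. We identify central idempotents of $kG$ with their lifts
to $\cO G$.

Let $b$ be a block of $\cO G$ and $Q$ a finite $p$-group. Let
$\Omega_b(Q)$ be the set of $G$-classes of pairs $(\varphi,\beta)$,
where $\varphi\colon Q\to G$ is an injective homomorphism and $\beta$
is an irreducible Brauer character of $C_G(\varphi(Q))$ belonging to
$\Br_{\varphi(Q)}(b)$. The group $\Out(Q)$ acts on this set, and we put
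\[ l_b(Q,a)=|\Omega_b(Q)^a|\qquad(a\in\Out(Q)). \]
Thus $l_b(1,1)$ is the number $l(b)$ of simple modules. For
$v\in Z(Q)$, let $\Out(Q,v)$ be the stabiliser of $v$ in $\Out(Q)$. To
each simple $k\Out(Q,v)$-module $V$ we attach in
Section~\ref{se:block} a $\Delta_v$-stable direct summand
$H^*(Q,v,V;R)$ of $H^*(Q,R)$, and certain traces $\xi_{Q,v,V}$. These
do not involve $G$ or $b$.

\begin{theorem}\label{th:main}
Let $b$ be a block of $\cO G$ with defect group $P$.
\begin{enumerate}
\item[\rm(i)] If $u\in G$ is a $p$-element and $e$ is a block of
$C_G(u)$, then multiplication by $e$ preserves the summand
$H^*(C_G(u),R[uC_G(u)_{p'}])$ of $\HH^*(RC_G(u))$. We have
\[ (\HH^*(RGb),\Delta)\cong\bigoplus_{(u,e)}
\bigl(e\,H^*(C_G(u),R[uC_G(u)_{p'}]),\Delta_u\bigr), \]
where $(u,e)$ runs over the $G$-classes of $b$-Brauer elements.
\item[\rm(ii)] There are integers $m_b(Q,v,V)\ge0$, independent of $R$,
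such that
\[ (\HH^*(RGb),\Delta)\cong\bigoplus_{(Q,v,V)}
\bigl(H^*(Q,v,V;R),\Delta_v\bigr)^{\oplus m_b(Q,v,V)}. \]
The sum is over the isomorphism classes of triples such that $Q$ embeds
in $P$.
\item[\rm(iii)] These integers are the unique solution of the block
triangular system
\[ \sum_{(Q,v,V)}m_b(Q,v,V)\,\xi_{Q,v,V}(Q',v',a)=l_b(Q',a), \]
where $Q'\le P$, $v'\in Z(Q')$, and $a$ is a $p'$-element of
$\Out(Q',v')$.
\item[\rm(iv)] The isomorphisms in {\rm(i)} and {\rm(ii)} are natural
in $R$. For $R=k$ they commute with the $k$-linear extensions of the
Steenrod operations and of the Bockstein.
\item[\rm(v)] The rank of $\Delta\colon\HH^1(kGb)\to\HH^0(kGb)$ is the
sum of the $m_b(Q,v,k)$ over those $(Q,v)$ for which $v$ is not in the
Frattini subgroup $\Phi(Q)$. If $(u,e)$ is a $b$-Brauer element and $D$
is a defect group of $e$, then $m_b(D,u,k)\ge1$.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{se:block}. It implies that isotypic
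blocks have isomorphic pairs $(\HH^*,\Delta)$; see
Corollary~\ref{co:isotypy}.

Earlier general results on the size of $\HH^n(kGb)$ include the
alternating sum formula of K\"ulshammer and Robinson \cite{KR} and the
bounds of Kessar and Linckelmann \cite{KL}. Part~(i) is a higher degree
form of Brauer's second main theorem; the idea of generalised
decomposition maps in Hochschild homology is due to Bouc \cite{Bo1}.
Antrobus, Briggs and Rubio y Degrassi \cite{ABR} and Antrobus \cite{An}
have applied \eqref{eq:BKL} to blocks in degree one. Antrobus shows
that $\Delta$ is non-zero on $\HH^1(kGb)$ if $u\notin\Phi(D)$ for some
$u$ and $D$ as in~(v), and that this happens whenever $P\ne1$ and
$p>5$. Part~(v) replaces this sufficient condition by an exact formula.

The blockwise Alperin weight conjecture asserts that $l(b)$ is the
number of classes of $b$-weights, for every block $b$. A proof has been
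announced in \cite{OA}. Since that is a preprint, we keep the
conjecture as a hypothesis in the next theorem, which is proved in
Section~\ref{se:weights}. None of our other theorems uses it.

\begin{theorem}\label{th:local}
Assume the blockwise Alperin weight conjecture. Then
$(\HH^*(RGb),\Delta)$ is determined up to isomorphism by the fusion
system of $b$ and its K\"ulshammer--Puig classes. In particular,
\[ (\HH^*(RGb),\Delta)\cong(\HH^*(RHc),\Delta) \]
if $b$ has an abelian defect group $P$ and $c$ is its Brauer
correspondent in $H=N_G(P)$, or if $b$ and $c$ are principal blocks of
groups $G$ and $H$ with isomorphic $p$-fusion systems.
\end{theorem}

The statement for abelian $P$ is predicted by Brou\'e's conjecture
\cite{Br2}. Theorem~\ref{th:local} cannot be extended to cup products
in general: already the centres of the principal $3$-blocks of a simple
Ree group ${}^2G_2(q)$ and of its Sylow normaliser are not isomorphic
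\cite{BS}. With more information about characters we do obtain the
products, and hence the brackets.

\begin{theorem}\label{th:ring}
Let $b$ and $c$ be blocks of $\cO G$ and $\cO H$. Suppose that they are
$p$-permutation equivalent, or that they are isotypic and have abelian
defect groups. Then there are a unit $\pi\in Z(\cO Gb)$ and an
isomorphism of BV algebras
\[ \HH^*(RHc)\cong\HH^*(RGb), \]
where $RHc$ carries the standard form and $RGb$ carries the standard
form composed with multiplication by $\pi$. In particular the
Gerstenhaber algebras, and the Lie algebras $\HH^1$, are isomorphic.
\end{theorem}

\begin{theorem}\label{th:Fp}
For every block $b$, the BV algebra $\HH^*(kGb)$, taken with respect to
the standard form, is obtained by extension of scalars from a BV
algebra over $\bF_p$.
\end{theorem}

These are proved in Sections~\ref{se:ring} and~\ref{se:Fp}. Isotypies
are understood as in \cite[Definition~9.5.1]{Li2}, so they involve all
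subgroups of the defect group and not only the cyclic ones. Isotypic
blocks need not be $p$-permutation equivalent \cite{Mc2}. Invariance of
the Gerstenhaber algebra under derived equivalences is due to Rickard
\cite{Ri} and Keller \cite{Kel}. For a $p$-permutation equivalence, the
transfer maps of \cite{Bo1,Li1} already give a linear isomorphism, and
the normalisation by $\pi$ comes from \cite{Li1}. The point of
Theorem~\ref{th:ring} is multiplicativity. Theorem~\ref{th:Fp} is due
to Cliff, Plesken and Weiss \cite{CPW} in degree zero. It holds
although a block need not be Morita equivalent to its Frobenius
twist~\cite{BK}.

Our method is to check identities between transfers, restrictions and
products on the characters of centralisers of $p$-subgroups. It adapts
the marks of the crossed Burnside ring, as used by Bouc \cite{Bo2}, and
the stable splitting of classifying spaces of Benson and Feshbach
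\cite{BF} and Martino and Priddy \cite{MP}.

We leave two questions open: whether Theorem~\ref{th:ring} holds for
all isotypies with non-abelian defect groups, and whether
$\HH^1(kGb)\ne0$ for all blocks of positive defect when $p\le5$.

\section{Operations and their marks}\label{se:marks}

All groupoids are finite, and a group is regarded as a groupoid with
one object. The cohomology $H^*(\cX,R)$ of a groupoid is the sum of the
$H^*(\Aut(x),R)$ over the isomorphism classes of objects. A functor $j$
induces a restriction map $j^*$. A faithful functor $i$ is, up to
homotopy, a finite covering, and so it has a transfer $i_!$.

An \emph{operation} $\omega\colon\cY\to\cX$ is an $\cO$-linear
combination of spans
\[ \cX\xleftarrow{\ i\ }\cS\xrightarrow{\ j\ }\cY \]
with $i$ faithful. It induces a map $H^*(\cY,R)\to H^*(\cX,R)$, a span
acting as $i_!j^*$. Operations are composed using homotopy fibre
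products, and by the Mackey formula this corresponds to composition of
the induced maps. The cartesian product of operations satisfies
$(\omega\times\omega')(x\times y)=\omega(x)\times\omega'(y)$.

For a finite $p$-group $Q$, let $\cX^Q$ be the groupoid of functors
$Q\to\cX$, and let
\[ M_Q(\cX)=H^0(\cX^Q,K) \]
be the space of functions on its isomorphism classes. The construction
$\cX\mapsto\cX^Q$ preserves faithful functors, disjoint unions,
products and homotopy fibre products. So an operation induces maps
$M_Q(\cY)\to M_Q(\cX)$, which we call its \emph{marks}. They are
compatible with composition and with
$M_Q(\cX\times\cY)=M_Q(\cX)\otimes_KM_Q(\cY)$. For groups $T\le G$ and
$\varphi\colon Q\to G$ we have
\begin{equation}\label{eq:tr}
(\Tr_T^GF)(\varphi)=\frac1{|T|}\sum_{g\in G,\ {}^g\varphi(Q)\le T}
F({}^g\varphi).
\end{equation}

\begin{lemma}\label{le:detect}
Two operations with the same marks for all finite $p$-groups $Q$ induce
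the same map on $H^*(-,R)$.
\end{lemma}

\begin{proof}
Let $\omega\colon\cY\to\cX$ have zero marks. Integers prime to $p$ are
invertible in $R$, so $H^*(\cX,R)$ is detected on Sylow $p$-subgroups
of the automorphism groups. After composing with restriction we may
therefore assume that $\cX$ is a $p$-group $S$. Breaking the spans into
components and collecting terms, we can write
$\omega=\sum_ra_r\Tr_{T_r}^Sj_r^*$. Here $a_r\ne0$, $T_r\le S$,
$j_r\colon T_r\to\cY$, and no two of the pairs $(T_r,j_r)$ are related
by conjugation in $S$ and natural isomorphism.

Suppose the sum is not empty, and let $T_1$ have maximal order. Take
$Q=T_1$, and let $F\in M_Q(\cY)$ be the characteristic function of the
class of $j_1$. Evaluate $\omega F$ at the inclusion $T_1\to S$. By
\eqref{eq:tr} only the term $r=1$ contributes, and it gives a positive
rational multiple of $a_1$. This is a contradiction.
\end{proof}

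From now on we identify operations which have the same marks. The
operations $\cY\to\cX$ then form a finitely generated $\cO$-module,
since there are only finitely many connected spans up to equivalence.

Let $LG$ be the groupoid of the action of $G$ on itself by conjugation,
so that $H^*(LG,R)=\HH^*(RG)$. The product formula of Siegel and
Witherspoon \cite{SW} says that the cup product is
$xy=\mult(x\times y)$, where $\mult$ is the span
\[ LG\xleftarrow{\ (g,h)\mapsto gh\ }\cS\longrightarrow LG\times LG \]
and $\cS$ is the groupoid of simultaneous conjugation on $G\times G$.
The unit is given by the span $\eta=(LG\leftarrow G\to1)$ through the
component of $1\in G$.

For $\varphi\colon Q\to G$, write $C_G(\varphi)=C_G(\varphi(Q))$. An
element of $M_Q(LG)$ is a $G$-invariant function $F$ of pairs
$(\varphi,g)$ with $g\in C_G(\varphi)$. Sending $F$ to the elements
$\sum_gF(\varphi,g)g$ gives
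\begin{equation}\label{eq:centres}
M_Q(LG)=\bigoplus_{\varphi\in\Hom(Q,G)/G}Z(KC_G(\varphi)).
\end{equation}
The fibre of $\cS^Q\to(LG)^Q$ over $(\varphi,x)$ is the set of
factorisations $x=gh$ in $C_G(\varphi)$. Hence the marks of $\mult$ and
$\eta$ are the usual product and unit of the right hand side of
\eqref{eq:centres}. This algebra has a basis consisting of the elements
\[ [\varphi,\chi]=\sum_{g\in C_G(\varphi)}\chi(g^{-1})g,
\qquad\chi\in\Irr(C_G(\varphi)), \]
which are non-zero multiples of its primitive idempotents.

We next single out a class of operations commuting with $\Delta$.

\begin{defn}
A \emph{based group} is a pair $(C,z)$ consisting of a finite group and
a central $p$-element. A \emph{based embedding} is an injective
homomorphism preserving these elements. A \emph{based groupoid} is a
finite disjoint union of based groups, and we write $\Delta$ for the
sum of the operators $\Delta_z$ on its cohomology. An operation between
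based groupoids is \emph{based} if it is a linear combination of spans
$(C,z)\leftarrow(T,w)\to(C',z')$ of based embeddings into components,
with $T$ a $p$-group.
\end{defn}

By the properties recalled after \eqref{eq:BKL}, based operations
commute with $\Delta$. They are closed under composition, since all the
intersections in the Mackey formula contain the central element. We
regard $LG$ as the union of the based groups $(C_G(g),g_p)$. Additivity
gives $\Delta_g=\Delta_{g_p}$, as the order of $g_{p'}$ is invertible
in $R$. So the operator $\Delta$ on $H^*(LG,R)$ is the BV operator.

To construct based operations we use the following form of the
classical congruences for the Burnside ring; compare
\cite[\S1.3]{tD}. For $U\le C$, put $\lambda_U(T)=|(C/U)^T|$.

\begin{lemma}\label{le:burnside}
Let $(C,z)$ be a based group and $\lambda$ a conjugation invariant
$K$-valued function on its $p$-subgroups. Suppose that
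\[ \lambda(T\langle z\rangle)=\lambda(T)\qquad\text{and}\qquad
\sum_{n\in S}\lambda(T\langle n\rangle)\in|S|\cO \]
for all $p$-subgroups $T\trianglelefteq S$ of $C$. Then
$\lambda=\sum_Ua_U\lambda_U$ with $a_U\in\cO$, where each $U$ contains
$z$ and is contained in a $p$-subgroup $T$ with $\lambda(T)\ne0$.
\end{lemma}

\begin{proof}
If $z\in U$ then $\lambda_U$ satisfies the hypotheses, the second by
counting the orbits of $S$ on $(C/U)^T$. Choose $U$ of maximal order
with $\lambda(U)\ne0$. Then $z\in U$. Taking for $S$ a Sylow
$p$-subgroup of $N_C(U)$ gives $|U|\lambda(U)\in|S|\cO$, so
$a_U=\lambda(U)/|N_C(U):U|$ lies in $\cO$. Subtracting $a_U\lambda_U$
strictly decreases the set of subgroups contained in a member of the
support, and the result follows by induction.
\end{proof}

For $\lambda=1$, the operation $\sum a_U\Tr_U^C\Res^C_U$ has the marks
of the identity. Thus identity operations are based.

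\section{Transfer maps defined by characters}\label{se:transfer}

Let $G$ and $H$ be finite groups and $\Gamma=G\times H$. A subgroup of
$\Gamma$ is \emph{twisted diagonal} if both projections are injective
on it. Character values lie in a cyclotomic field, and a bar denotes
complex conjugation. The following definition is modelled on the
coherence conditions for characters of $p$-permutation modules; see
\cite{Mc1}.

\begin{defn}\label{de:system}
A \emph{character system} for $(G,H)$ is a family $\mu$ of generalised
characters $\mu_T$ of $C_\Gamma(T)$, one for each $p$-subgroup
$T\le\Gamma$, such that:
\begin{enumerate}
\item[(a)] the family is invariant under conjugation in $\Gamma$;
\item[(b)] $\mu_T=0$ unless $T$ is twisted diagonal;
\item[(c)] $\mu_T(ns)=\mu_{T\langle n\rangle}(s)$ whenever a
$p$-element $n$ and a $p'$-element $s$ of $C_\Gamma(T)$ commute;
\item[(d)] $\sum_{n\in S}\mu_{T\langle n\rangle}(s)\in|S|\cO$ whenever
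$T\trianglelefteq S$ are $p$-subgroups and $s$ is a $p'$-element of
$C_\Gamma(S)$.
\end{enumerate}
\end{defn}

For $\varphi\colon Q\to G$ and $\psi\colon Q\to H$ we write
$\mu_{\varphi,\psi}$ for $\mu_T$, where $T=(\varphi,\psi)(Q)$. It is a
generalised character of $C_G(\varphi)\times C_H(\psi)$.

\begin{prop}\label{pr:t}
For each character system $\mu$ there is a based operation
$t_\mu\colon LH\to LG$ whose marks are given by the integer matrices
\[ t_\mu[\psi,\theta]=\sum_{[\varphi,\chi]}
\langle\mu_{\varphi,\psi},\chi\otimes\bar\theta\rangle\,[\varphi,\chi].\]
\end{prop}

\begin{proof}
Fix class representatives $g\in G$ and $h\in H$, and put $x=(g,h)$. For
a $p$-subgroup $T$ of $C_\Gamma(x)$, set
\[ \lambda(T)=\mu_T(x^{-1})=\mu_{T\langle x_p\rangle}(x_{p'}^{-1}). \]
Then $\lambda(T\langle x_p\rangle)=\lambda(T)$. Given
$T\trianglelefteq S$, put $T'=T\langle x_p\rangle$ and
$S'=S\langle x_p\rangle$. The value
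$\lambda(T\langle n\rangle)=\mu_{T'\langle n\rangle}(x_{p'}^{-1})$
depends only on $nT'$, and $S$ maps onto $S'/T'$. So its average over
$S$ equals its average over $S'$, which is in $\cO$ by~(d).
Lemma~\ref{le:burnside} now gives $\lambda=\sum a_U\lambda_U$, where
the $U$ contain $x_p$ and, by~(b), are twisted diagonal. We define the
$(g,h)$ component of $t_\mu$ to be
$\sum a_U\,(C_G(g)\leftarrow U\to C_H(h))$, which is based.

By \eqref{eq:tr}, the span through $U$ sends $F\in M_Q(C_H(h))$ to the
function
\[ \varphi\mapsto\frac1{|C_H(h)|}\sum_{\psi\colon Q\to C_H(h)}
\lambda_U((\varphi,\psi)(Q))\,F(\psi). \]
Summing over $U$ and $h$, we find for $F\in M_Q(LH)$ that
\[ (t_\mu F)(\varphi,g)=\frac1{|H|}\sum_{\psi\colon Q\to H}\
\sum_{h\in C_H(\psi)}\mu_{\varphi,\psi}(g^{-1},h^{-1})F(\psi,h). \]
The stated formula follows from (a) and the orthogonality relations.
\end{proof}

Interchanging the factors of $\Gamma$ and replacing each $\mu_T$ by its
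complex conjugate gives a character system $\mu^\vee$ for $(H,G)$. The
matrices of $t_{\mu^\vee}$ are the transposes of those of $t_\mu$.

Let $X$ be a $p$-permutation $\cO G$-$\cO H$-bimodule with twisted
diagonal vertices, that is, a summand of the linearisation of a biset
which is free on both sides. We use the following standard facts
\cite{Br1}, \cite[Chapter~5]{Li2}. The Brauer quotient $X(T)$ lifts
uniquely to a $p$-permutation $\cO N_\Gamma(T)$-module. If
$\tilde\mu_T$ is the character of the lift, and a $p$-element $n$ and a
$p'$-element $s$ of $N_\Gamma(T)$ commute, then $\tilde\mu_T(ns)$ is
the value at $s$ of the Brauer character of $X(T\langle n\rangle)$.

The restrictions $\mu_T$ of the $\tilde\mu_T$ to $C_\Gamma(T)$
therefore satisfy (a)--(c). They satisfy (d) because
\begin{equation}\label{eq:average}
\sum_{n\in S}\chi(ns)\in|S|\cO
\end{equation}
for every generalised character $\chi$ of $S\times\langle s\rangle$. We
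write $t_X$ for the resulting operation, and extend the notation to
virtual bimodules. The dual bimodule $X^\vee$ gives the system
$\mu^\vee$.

\begin{lemma}\label{le:tb}
Let $b$ be a central idempotent of $\cO G$, and put $t_b=t_{\cO Gb}$.
Then $t_b$ acts on the summand $Z(KC_G(\varphi))$ of \eqref{eq:centres}
as multiplication by $\Br_{\varphi(Q)}(b)$, and on $\HH^*(RG)$ as
multiplication by $b$.
\end{lemma}

\begin{proof}
The Brauer quotient of $\cO Gb$ at $(\varphi,\psi)(Q)$ is zero unless
$\varphi$ and $\psi$ are conjugate. For $\psi=\varphi$ it is
$kC_G(\varphi)\Br_{\varphi(Q)}(b)$. Its lift has character
$\sum\chi\otimes\bar\chi$, summed over the $\chi$ belonging to
$\Br_{\varphi(Q)}(b)$. This proves the first statement. Consequently
$t_b$ and $\mult\circ(t_b\eta\times\mathrm{id})$ have the same marks,
and by Lemma~\ref{le:detect}, $t_b$ acts on $\HH^*(RG)$ as
multiplication by $t_b(1)$. We have $t_b(1)=b$ in
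$\HH^0(\cO G)\subseteq M_1(LG)$, and hence also over $R$.
\end{proof}

We say that $[\varphi,\chi]$ \emph{belongs to} $b$ if it is fixed by
$t_b$.

\begin{lemma}\label{le:compose}
Let $X$ and $Y$ be $p$-permutation bimodules with twisted diagonal
vertices, for $(G,H)$ and $(H,J)$ respectively. Then
$t_{X\otimes_{\cO H}Y}=t_Xt_Y$.
\end{lemma}

\begin{proof}
We recall the argument for the Brauer quotient of a tensor product; see
also \cite{BP}. Abbreviate $X((\varphi,\psi)(Q))$ to $X(\varphi,\psi)$.
For $\varphi\colon Q\to G$ and $\rho\colon Q\to J$ we claim that
\[ \bigoplus_{\psi\in\Hom(Q,H)/H}
X(\varphi,\psi)\otimes_{kC_H(\psi)}Y(\psi,\rho)\cong
(X\otimes_{\cO H}Y)(\varphi,\rho). \]
Each term vanishes unless the homomorphisms in it have the same kernel,
so we may take them to be injective. The tensor product of fixed points
then gives a map from left to right which is natural in $X$ and $Y$.
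Hence it suffices to treat bisets which are free on both sides. In that
case, if the class of $(x,y)$ is fixed by $Q$, there is a unique
homomorphism $\psi$ with $\varphi(q)x=x\psi(q)$ and
$\psi(q)y=y\rho(q)$. Replacing $(x,y)$ by $(xh,h^{-1}y)$ conjugates
$\psi$ by $h^{-1}$. This proves the claim. Lifting to $\cO$ and taking
characters shows that the matrices in Proposition~\ref{pr:t} multiply.
\end{proof}

\section{The BV operator on a block}\label{se:block}

Let $\cC$ be the idempotent completion of the category of based
groupoids and based operations. It is additive, and its morphism
modules are finitely generated over the complete ring $\cO$. So every
object is a finite sum of objects with local endomorphism rings. The
assignment $\cX\mapsto(H^*(\cX,R),\Delta)$ extends to an additive
functor on $\cC$. By Lemma~\ref{le:tb}, its value on the summand
$\cX_b$ of $LG$ defined by $t_b$ is $(\HH^*(RGb),\Delta)$.

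\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm(i)}]
Let $u$ be a $p$-element and $C=C_G(u)$. Let $L_u$ be the groupoid of
the conjugation action of $C$ on $uC_{p'}$. It is a union of components
of $LC$, all based at $u$. Moreover $LG$ is equivalent to the disjoint
union of the $L_u$, taken over the classes of $p$-elements.

Let $d^u$ be the operation $LC\leftarrow L_u\to LG$. At
$\varphi\colon Q\to C$, its mark is the map
$Z(KC_G(\varphi))\to Z(KC_C(\varphi))$ which deletes all group elements
whose $p$-part is not $u$. Brauer's second main theorem for the group
$C_G(\varphi)$ says that this map satisfies
\[ d^u(ay)=\Br_{\langle u\rangle}(a)\,d^u(y) \]
for every central idempotent $a$ of $\cO C_G(\varphi)$. Take
$a=\Br_{\varphi(Q)}(b)$, so that
$\Br_{\langle u\rangle}(a)=\Br_{\varphi(Q)}(\Br_{\langle u\rangle}(b))$.
By Lemma~\ref{le:tb} we obtain an equality of operations
\[ d^u\,t_b=t_{\Br_{\langle u\rangle}(b)}\,d^u. \]
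Applied to $C$ and one of its blocks $e$, this shows that $t_e$
commutes with the projection of $LC$ onto $L_u$. So it defines a
summand $\cX_{u,e}$ of $L_u$. Applied to $G$ and $b$, it gives
\begin{equation}\label{eq:sections}
\cX_b\cong\bigoplus_{(u,e)}\cX_{u,e}
\end{equation}
in $\cC$. Now take cohomology.
\end{proof}

We now classify the indecomposable objects of $\cC$. For a based
$p$-group $(Q,v)$, let $M_{Q,v}(\cX)\subseteq M_Q(\cX)$ consist of the
functions supported on based embeddings of $(Q,v)$. If $i$ is a based
embedding, then $\varphi$ is one if and only if $i\varphi$ is. So these
subspaces are preserved by based operations, and $M_{Q,v}$ is an
additive functor from $\cC$ to $K\Out(Q,v)$-modules.

Put $W=\Out(Q,v)$. Then $M_{Q,v}(Q,v)$ is the regular module $KW$. The
spans from $(Q,v)$ to itself through a group of order $|Q|$ correspond
to the elements of $W$, and act on this module by translations. Those
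through smaller groups act as zero. We obtain a surjective algebra
homomorphism
\[ \End_\cC(Q,v)\to\End_{\cO W}(\cO W), \]
whose kernel $\mathfrak a$ is spanned by the spans through smaller
groups. By the lifting theorem for idempotents \cite[\S3]{Th}, the
conjugacy classes of primitive idempotents of $\End_\cC(Q,v)$ outside
$\mathfrak a$ correspond to the simple $kW$-modules $V$. An idempotent
$\varepsilon_V$ in the class of $V$ cuts out of $\cO W$ the projective
cover $P_V$ of $V$.

\begin{defn}
Let $\cY_{Q,v,V}$ be the summand of $(Q,v)$ defined by $\varepsilon_V$.
We set $H^*(Q,v,V;R)=\varepsilon_VH^*(Q,R)$, and we let
$\xi_{Q,v,V}(Q',v',a)$ be the trace of $a\in\Out(Q',v')$ on
$M_{Q',v'}(\cY_{Q,v,V})$.
\end{defn}

\begin{prop}\label{pr:KS}
Every object $\cX$ of $\cC$ is a direct sum of objects $\cY_{Q,v,V}$.
The multiplicities are determined by the traces of the $p'$-elements of
the groups $\Out(Q',v')$ on the spaces $M_{Q',v'}(\cX)$.
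\end{prop}

\begin{proof}
Let $\cY$ be indecomposable. Since identity operations are based,
$\mathrm{id}_\cY$ is a sum of maps factoring through based $p$-groups.
As $\End_\cC(\cY)$ is local, one of these is invertible. So $\cY$ is a
summand of a based $p$-group $(Q,v)$, which we choose of least order.
The corresponding primitive idempotent is not in $\mathfrak a$, since
otherwise the same argument would give a smaller group. Thus
$\cY\cong\cY_{Q,v,V}$ for some $V$.

We have $M_{Q',v'}(\cY_{Q,v,V})=0$ unless $(Q',v')$ embeds in $(Q,v)$,
and $M_{Q,v}(\cY_{Q,v,V})=K\otimes_\cO P_V$. So when the groups are
ordered by size, the matrix of the $\xi_{Q,v,V}(Q',v',a)$ is block
triangular. Its diagonal blocks are the tables of values of the
projective indecomposable characters of the groups $\Out(Q,v)$ on
$p'$-classes, and these are invertible.
\end{proof}

\begin{lemma}\label{le:Omega}
The $K\Out(Q,v)$-module $M_{Q,v}(\cX_b)$ is the permutation module on
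$\Omega_b(Q)$. Likewise, $M_{Q,v}(\cX_{u,e})$ is the permutation module
on the classes $(\varphi,\beta)\in\Omega_e(Q)$ with $\varphi(v)=u$.
\end{lemma}

\begin{proof}
The space $M_{Q,v}(LG)$ consists of the functions supported on pairs
$(\varphi,g)$ with $\varphi$ injective and $g_p=\varphi(v)$. In terms
of \eqref{eq:centres}, it has a basis consisting of the elements
\[ \varphi(v)\sum_{s\in C_G(\varphi)_{p'}}\beta(s^{-1})s, \]
indexed by the classes of pairs $(\varphi,\beta)$ with $\varphi$
injective and $\beta\in\IBr(C_G(\varphi))$. The group $\Out(Q,v)$
permutes this basis as it permutes the pairs. By block orthogonality,
the displayed element lies in the block of $\beta$. So $t_b$ fixes it
if $(\varphi,\beta)\in\Omega_b(Q)$, and kills it otherwise. For the
second statement, apply this to $C_G(u)$ and $e$, and project onto
$L_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm(ii)--(v)}]
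Let $m_b(Q,v,V)$ be the multiplicity of $\cY_{Q,v,V}$ in $\cX_b$. If it
is non-zero then $M_{Q,v}(\cX_b)\ne0$, so $\Omega_b(Q)$ is not empty
and $Q$ embeds in $P$. Parts (ii) and (iii) now follow from
Proposition~\ref{pr:KS} and Lemma~\ref{le:Omega}. The isomorphisms are
$\cO$-linear combinations of composites of restrictions and transfers,
chosen independently of $R$. This gives~(iv).

On $H^0(Q,k)=k$ the ideal $\mathfrak a$ acts as zero and $\Out(Q,v)$
acts trivially. So $\varepsilon_V$ acts as the identity if $V=k$, and
as zero otherwise. For $V=k$ and $x\in H^1(Q,k)$ we have
$\Delta_v(\varepsilon_Vx)=\varepsilon_V\Delta_v(x)=x(v)$. Hence
$\Delta_v$ has rank one on $H^1(Q,v,V;k)$ if $V=k$ and
$v\notin\Phi(Q)$, and rank zero otherwise. This proves the formula
in~(v).

Finally let $D$ be a defect group of $e$. By Lemma~\ref{le:Omega},
$\cX_{u,e}$ has no summand $\cY_{Q,v,V}$ with $|Q|>|D|$. Therefore
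$M_{D,u}(\cX_{u,e})$ is the sum of one copy of $K\otimes P_V$ for each
summand $\cY_{D,u,V}$. It is also a non-zero permutation module, so it
has a non-zero fixed vector, and $V=k$ must occur. By
\eqref{eq:sections}, $m_b(D,u,k)\ge1$.
\end{proof}

\section{Fusion systems and weights}\label{se:weights}

Background for this section is in \cite[Part~IV]{AKO}. Fix a maximal
$b$-Brauer pair $(P,e_P)$, with subpairs $(Q,e_Q)$ and fusion system
$\cF$. Sorting the pairs $(\varphi,\beta)$ according to the Brauer pair
that they determine gives an isomorphism of $\Out(Q)$-sets
\begin{equation}\label{eq:induced}
\Omega_b(Q)\cong\coprod_{Q'}\Out(Q')\times_{\Out_\cF(Q')}\IBr(e_{Q'}).
\end{equation}
Here $Q'$ runs over the $\cF$-classes of subgroups of $P$ isomorphic to
$Q$, and each $Q'$ is identified with $Q$.

A Brauer pair $(S,f)$ is \emph{self-centralising} if $Z(S)$ is a defect
group of $f$. For $(S,e_S)$ this is equivalent to $S$ being
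$\cF$-centric. The block $f$ then has a unique simple module. The
obstruction to extending it from $SC_G(S)$ to $N_G(S,f)$ is the
K\"ulshammer--Puig class, which for $(S,e_S)$ we denote by
$\kappa_S\in H^2(\Out_\cF(S),k^\times)$.

Write $z(\Lambda)$ for the number of isomorphism classes of simple
projective modules of an algebra $\Lambda$. By Clifford theory
\cite[\S IV.5]{AKO}, the weight conjecture for a block $e$ of a group
$N$ reads
\begin{equation}\label{eq:AWC}
l(e)=\sum_{(S,f)}z\bigl(k_\kappa[N_N(S,f)/SC_N(S)]\bigr).
\end{equation}
The sum is over the $N$-classes of self-centralising $e$-Brauer pairs,
and $\kappa$ is the class of $(S,f)$. Each term counts weights with
subgroup $S$, so it vanishes unless $S\ge O_p(N)$.

\begin{proof}[Proof of Theorem \ref{th:local}]
By Theorem~\ref{th:main} and \eqref{eq:induced}, it suffices to show
that $\cF$ and the $\kappa_S$ determine $|\IBr(e_Q)^A|$ for each
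$Q\le P$ and each cyclic $p'$-subgroup $A$ of
$\Out_\cF(Q)=N_G(Q,e_Q)/QC_G(Q)$.

Let $N$ be the inverse image of $A$ in $N_G(Q,e_Q)$. Since $Q$ is
normal in $N$, the central idempotents of $kN$ lie in $kC_G(Q)$, and so
$e_Q$ is a block of $N$. Let $l_A$ be its number of simple modules. The
simple modules of $e_Q$ for $C_G(Q)$ and for $QC_G(Q)$ correspond under
restriction. As $A$ is a cyclic $p'$-group, there are $|A_\beta|$
irreducible Brauer characters of $N$ above the orbit of
$\beta\in\IBr(e_Q)$, where $A_\beta$ is the stabiliser. Hence
\[ |A|\,l_A=\sum_\beta|A_\beta|^2
=\sum_{x,y\in A}|\IBr(e_Q)^{\langle x,y\rangle}|. \]
By induction on $|A|$, it is enough to determine $l_A$.

Apply \eqref{eq:AWC} to $N$ and $e_Q$. Only subgroups $S\ge Q$
contribute, and for these $C_N(S)=C_G(S)$. Thus the sum is over the
$N$-classes of self-centralising Brauer pairs $(S,f)$ of $G$ with
$(Q,e_Q)\le(S,f)$ and $S=QC_S(Q)$. The class of such a pair in $N$ is
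the restriction of its class in $G$.

Consider the pairs $(S,\iota)$ in which $S\le P$ is $\cF$-centric,
$\iota\in\Hom_\cF(Q,S)$, and $S=\iota(Q)C_S(\iota(Q))$. Define an
isomorphism $(S,\iota)\to(S',\iota')$ to be an $\cF$-isomorphism
$\gamma\colon S\to S'$ such that $\gamma\iota=\iota'\alpha$ for some
$\alpha\in\Aut(Q)$ whose class lies in $A$. Given $(S,f)$ as above,
choose $g\in G$ with ${}^g(S,f)\le(P,e_P)$, and take the pair
consisting of ${}^gS$ and conjugation by $g$. Every pair $(S,\iota)$
arises in this way. If $g'$ is such a choice for $(S',f')$, then the
isomorphisms between the two resulting pairs are exactly the
conjugations by $g'ng^{-1}$, where $n\in N$ and ${}^n(S,f)=(S',f')$.
Consequently
\[ l_A=\sum_{(S,\iota)}
z\bigl(k_{\kappa_S}[\Aut(S,\iota)/\Inn(S)]\bigr), \]
summed over isomorphism classes. The right hand side depends only on
$\cF$ and the $\kappa_S$.

If $P$ is abelian, then $\cF$ is controlled by $N_G(P,e_P)$ and $P$ is
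the only centric subgroup. So $b$ and its Brauer correspondent have the
same fusion system and the same class. For principal blocks, the fusion
system is that of the group and all the classes are trivial.
\end{proof}

\section{The cup product and the Gerstenhaber bracket}\label{se:ring}

\begin{prop}\label{pr:ring}
Let $\mu$ be a character system for $(G,H)$. Suppose that for every
$Q$, the operation $t=t_\mu$ maps the basis elements $[\psi,\theta]$
belonging to $c$ bijectively, up to signs, onto those belonging to $b$,
and kills the others. Then the conclusion of Theorem~\ref{th:ring}
holds with $\pi=t(1)$.
\end{prop}

\begin{proof}
Comparing marks gives $t_{\mu^\vee}t=t_c$, $tt_{\mu^\vee}=t_b$ and
$t=t_btt_c$. So $t$ induces an isomorphism $\HH^*(RHc)\to\HH^*(RGb)$,
which commutes with $\Delta$ because $t$ is based.

In \eqref{eq:centres}, $t$ sends the primitive idempotents which it
does not kill to multiples of distinct primitive idempotents. Therefore
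\begin{equation}\label{eq:mult}
t(x)\,t(y)=t(1)\,t(xy)
\end{equation}
holds for primitive idempotents $x,y$ of $M_Q(LH)$, and by linearity
for all elements. In other words, the operations
$\mult\circ(t\times t)$ and $\mult\circ(t\eta\times t\mult)$ from
$LH\times LH$ to $LG$ have the same marks. By Lemma~\ref{le:detect},
\eqref{eq:mult} holds for all $x,y\in\HH^*(RH)$.

Taking $R=\cO$ and $x=y$ with $t(x)=b$, we see that $\pi$ is a unit of
$Z(\cO Gb)$. By \eqref{eq:mult}, $\tau=\pi^{-1}t$ is an isomorphism of
graded algebras. It satisfies $\tau\Delta=\Delta'\tau$, where
$\Delta'(x)=\pi^{-1}\Delta(\pi x)$. Composing the symmetrising form
with multiplication by $\pi$ has the same effect on the isomorphism
between $RGb$ and its dual. So $\Delta'$ is the BV operator of the new
form. Finally $\Delta'-\Delta=\pi^{-1}[\pi,-]$ is a derivation, so
$\Delta'$ and $\Delta$ define the same bracket, and $\tau$ preserves
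brackets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ring} for $p$-permutation
equivalences]
Such an equivalence \cite{BP} is a virtual $p$-permutation
$\cO Gb$-$\cO Hc$-bimodule $X$, with twisted diagonal vertices, such
that $X\otimes_{\cO H}X^\vee=[\cO Gb]$ and
$X^\vee\otimes_{\cO G}X=[\cO Hc]$. Let $A$ be the integer matrix of
$t_X$ on $M_Q$. By Lemma~\ref{le:compose}, $AA^{\mathsf T}$ and
$A^{\mathsf T}A$ are the matrices of $t_b$ and $t_c$, which are
diagonal with entries $0$ and $1$. So each row belonging to $b$ and
each column belonging to $c$ has a single non-zero entry $\pm1$, and
the other rows and columns vanish. Now apply
Proposition~\ref{pr:ring}.
\end{proof}

We turn to isotypies. For a Brauer element $(u,e)$ and a class function
$\chi$, let $d^{(u,e)}\chi$ be the $e$-component of the class function
on the centraliser of $u$ which is $\chi(us)$ at a $p'$-element $s$ and
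zero elsewhere. An \emph{isotypy} between $b$ and $c$ consists of
maximal Brauer pairs $(P,e_P)$ and $(P,f_P)$ defining the same fusion
system $\cF$ on a common defect group, and perfect isometries
$I_Q\colon\bZ\Irr(f_Q)\to\bZ\Irr(e_Q)$ for $Q\le P$, subject to two
conditions.
\begin{enumerate}
\item[(E)] If ${}^g(Q,e_Q)=(Q',e_{Q'})$ and ${}^h(Q,f_Q)=(Q',f_{Q'})$,
and $g$ and $h$ induce the same map $Q\to Q'$, then
$I_{Q'}({}^h\theta)={}^gI_Q(\theta)$.
\item[(C)] If $u\in C_P(Q)$ and $Q'=Q\langle u\rangle$, then
$d^{(u,e_{Q'})}I_Q=I_{Q'}d^{(u,f_{Q'})}$.
\end{enumerate}

\begin{cor}\label{co:isotypy}
If $b$ and $c$ are isotypic, with arbitrary defect groups, then
$(\HH^*(RGb),\Delta)\cong(\HH^*(RHc),\Delta)$.
\end{cor}

\begin{proof}
By (C) with $u=1$, $I_Q$ restricts to an isomorphism
$K\IBr(f_Q)\to K\IBr(e_Q)$. By (E) it is $\Out_\cF(Q)$-equivariant. So
$l_b=l_c$ by \eqref{eq:induced}, and Theorem~\ref{th:main} applies.
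\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ring} for isotypies]
Let $P$ be abelian. We construct a character system. Consider triples
$(T,e,f)$, where $T$ is a $p$-subgroup of $\Gamma$, and $e$ and $f$ are
blocks of the centralisers in $G$ and $H$ of the two projections of
$T$. Let $\delta Q\le\Gamma$ be the diagonal copy of $Q\le P$. Call a
triple \emph{good} if it is conjugate to some $(\delta Q,e_Q,f_Q)$. In
that case let $\nu_{T,e,f}$ be the corresponding conjugate of
\[ \nu_Q=\sum_{\theta\in\Irr(f_Q)}I_Q(\theta)\otimes\bar\theta. \]
This is well defined by (E). Put $\nu_{T,e,f}=0$ for the other triples,
and $\mu_T=\sum_{e,f}\nu_{T,e,f}$. Conditions (a) and (b) of
Definition~\ref{de:system} are clear.

\emph{Condition} (c). Let $n=(u,v)$. A good triple on
$T\langle n\rangle$ contains a unique triple on $T$, in the sense of
inclusion of Brauer pairs, and that triple is good. So it suffices to
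prove, for $T=\delta Q$, that
\begin{equation}\label{eq:c}
\nu_Q(ns)=\sum_{e,f}\nu_{T\langle n\rangle,e,f}(s),
\end{equation}
where $(u,e)$ is an $e_Q$-Brauer element of $C_G(Q)$ and $(v,f)$ is an
$f_Q$-Brauer element of $C_H(Q)$. By the second main theorem, the left
hand side is $\sum_{e,f}\nu^{e,f}(s)$, where
\[ \nu^{e,f}=\sum_\theta d^{(u,e)}I_Q(\theta)\otimes
\overline{d^{(v,f)}\theta}. \]
This class function represents the linear map
$d^{(u,e)}I_Q(d^{(v,f)})^*$ in the same way as $\nu_Q$ represents
$I_Q$, the star denoting the Hermitian adjoint.

We compare the two sums term by term. Since $P$ is abelian, $(P,e_P)$
and $(P,f_P)$ are maximal Brauer pairs for $e_Q$ and $f_Q$. After
conjugating in $C_G(Q)\times C_H(Q)$, we may thus assume that
$u,v\in P$, $e=e_{Q\langle u\rangle}$ and $f=f_{Q\langle v\rangle}$. By
(C), the linear map is then
\[ I_{Q\langle u\rangle}\,d^{(u,f_{Q\langle u\rangle})}(d^{(v,f)})^*. \]
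By the orthogonality of distinct subsections, it is zero unless
$(u,f_{Q\langle u\rangle})$ and $(v,f)$ are conjugate in $C_H(Q)$. They
are conjugate precisely when some $\cF$-isomorphism
$Q\langle v\rangle\to Q\langle u\rangle$ fixes $Q$ pointwise and sends
$v$ to $u$, that is, precisely when $(T\langle n\rangle,e,f)$ is good.
In that case we may take $u=v$. The map is then
$I_{Q\langle u\rangle}$ preceded by truncation to $p'$-elements, so
$\nu^{e,f}$ agrees with $\nu_{Q\langle u\rangle}$ on $p'$-elements.
This proves \eqref{eq:c}.

\emph{Condition} (d). Let $T\trianglelefteq S$ and $s$ be as in (d),
and put $S_0=C_S(T)$. Good triples have abelian subgroups, so
$\mu_{T\langle n\rangle}=0$ unless $n\in S_0$. By (c),
\[ \sum_{n\in S}\mu_{T\langle n\rangle}(s)=\sum_{e,f}\sigma(e,f),
\qquad\text{where}\quad
\sigma(e,f)=\sum_{n\in S_0}\nu_{T,e,f}(ns). \]
Each $\sigma(e,f)$ lies in $|S_0|\cO$ by \eqref{eq:average}. The group
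$S$ permutes the pairs $(e,f)$ with $(T,e,f)$ good, and $\sigma$ is
constant on orbits. The automorphism groups in $\cF$ are $p'$-groups,
so the stabiliser of such a pair is exactly $S_0$. Every orbit
therefore has length $|S:S_0|$, and (d) follows.

It remains to compute the marks. The $G$-classes of pairs
$(\varphi,e)$, where $\varphi\colon Q\to G$ and $(\varphi(Q),e)$ is a
$b$-Brauer pair, correspond to the $\cF$-classes of homomorphisms
$Q\to P$. The same holds for $H$ and $c$. The triple
$((\varphi,\psi)(Q),e,f)$ is good if and only if $(\varphi,e)$ and
$(\psi,f)$ correspond to the same class. Thus $t_\mu$ kills the basis
elements not belonging to $c$. For $\varphi\colon Q\to P$ and
$\theta\in\Irr(f_{\varphi(Q)})$ it sends $[\varphi,\theta]$ to
$\pm[\varphi,\chi]$, where $I_{\varphi(Q)}(\theta)=\pm\chi$. So
Proposition~\ref{pr:ring} applies.
\end{proof}

\section{The field of definition}\label{se:Fp}

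We use the power map which underlies Kessar's isotypies between Galois
conjugate blocks \cite{Ke}.

\begin{proof}[Proof of Theorem \ref{th:Fp}]
Choose $r$ with $r\equiv1\pmod{|G|_p}$ and $r\equiv p\pmod{|G|_{p'}}$.
The map $g\mapsto g^r$ is a $G$-equivariant bijection of $G$, so it
defines an automorphism of $LG$. Let $\rho$ be restriction along this
automorphism. Since $(g^r)_p=g_p$, it commutes with $\Delta$.

On \eqref{eq:centres}, $\rho$ sends the primitive idempotent of $\chi$
to that of the Galois conjugate character $g\mapsto\chi(g^r)$. So
$\rho\circ\mult$ and $\mult\circ(\rho\times\rho)$ have the same marks.
By Lemma~\ref{le:detect}, $\rho$ is an automorphism of the BV algebra
$\HH^*(RG)$.

The Frobenius map of $k$ gives a semilinear automorphism $\mathrm{Fr}$
of the BV algebra $\HH^*(kG)=k\otimes_{\bF_p}\HH^*(\bF_pG)$. The
coefficient of $g$ in $b$ is
$b_g=|G|^{-1}\sum_{\chi\in\Irr(b)}\chi(1)\chi(g^{-1})$. Hence $b_{g^r}$
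is the image of $b_g$ under the automorphism $\zeta\mapsto\zeta^r$ of
the $|G|$th cyclotomic field. This automorphism preserves each prime
above $p$ and induces the $p$th power map on its residue field.
Therefore $\rho(b)=\mathrm{Fr}(b)$ in $kG$.

It follows that $\rho^{-1}\mathrm{Fr}$ restricts to a bijective
Frobenius semilinear automorphism of the BV algebra $\HH^*(kGb)$. Its
fixed points form a BV algebra over $\bF_p$. By Lang's theorem, applied
in each degree, they are an $\bF_p$-form of $\HH^*(kGb)$.
\end{proof}

\section{Examples}

\begin{eg}
We illustrate the equations of Theorem~\ref{th:main}\,(iii) in the
familiar case where $|P|=p$. Let $E=\Aut_\cF(P)$. Then $l(b)=|E|$ and
$\Omega_b(P)=\Aut(P)/E$. The based groups to consider are $(1,1)$,
$(P,1)$, and $(P,v)$ with $v\ne1$.

Since $\End_\cC(P,v)=\cO$, the object $(P,v)$ is indecomposable, and it
has multiplicity $(p-1)/|E|$. For $(P,1)$, the ideal $\mathfrak a$ is
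spanned by $x=\Tr_1^P\Res^P_1$. As $x^2=px$, it lies in the radical. So
the $H^*(P,1,V;R)$ are the eigenspaces of $\Aut(P)$ on $H^*(P,R)$, and
those on which $E$ acts trivially occur once each. Of these, only
$V=k$ contributes to $M_{1,1}$, and it contributes one dimension. Hence
$m_b(1,1,k)=|E|-1$, and
\[ \HH^*(RGb)\cong R^{|E|-1}\oplus H^*(P,R)^E\oplus
H^*(P,R)^{\oplus(p-1)/|E|}. \]
The operator $\Delta$ is zero on the first two terms and $\Delta_v$ on
the third.
\end{eg}

\begin{eg}
Let $G$ have an abelian Sylow $p$-subgroup $P$, let $b$ be the
principal block, and put $E=N_G(P)/C_G(P)$. Under the hypothesis of
Theorem~\ref{th:local}, we may replace $b$ by the group algebra of
$P\rtimes E$. Then \eqref{eq:BKL} gives
\[ (\HH^*(RGb),\Delta)\cong\bigoplus_{(u,s)}
\bigl(H^*(C_P(s),R)^{C_E(u)\cap C_E(s)},\Delta_u\bigr), \]
where the sum is over the $E$-classes of pairs with $s\in E$ and
$u\in C_P(s)$. For $R=k$, the operators $\Delta_u$ on the cohomology of
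abelian $p$-groups are computed in \cite[\S9]{BKL}.
\end{eg}

\end{document}
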